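\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\git}{/\!\!/}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
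\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title[Semistable sheaves and free resolutions]
{Moduli stacks of semistable sheaves via truncated free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's theorem that, over small analytic open
subsets of the coarse moduli space, a moduli stack of semistable sheaves
is a stack of representations of an Ext-quiver with convergent relations.
The proof varies the matrices in the first three steps of a graded free
resolution, and takes place in finite dimensional vector spaces.
We also recover the description as a critical locus on a Calabi--Yau 3-fold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Toda~\cite{Tod} described moduli stacks of semistable sheaves by quivers
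with convergent relations, locally on their coarse moduli spaces.
His proof is gauge theoretic. Convergence comes from Sobolev estimates
for the Green operator of a Dolbeault dg-algebra. A family of sheaves is
obtained by integrating superconnections, and its versality uses a bounded
$A_\infty$-homotopy inverse. The resulting chart is transcendental, so
one must then compare it with a Luna slice equivariantly for a compact
group, and extend the comparison to the complexified group.

In this paper we replace these steps by one explicit algebraic chart.
It is an affine scheme cut out by linear and quadratic matrix equations,
and the convergent relations appear when its superfluous variables are
eliminated.

\subsection{Results}
Let $X$ be a smooth complex projective variety with an ample class $\omega$.
We write $p_M\colon \mM_\omega(v)\to M_\omega(v)$ for the morphism from the
stack of Gieseker semistable sheaves of Chern character $v$ to its coarse
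moduli space. Let $p\in M_\omega(v)$ be the class of a polystable sheaf
\begin{equation}\label{poly}
E=\bigoplus_{i=1}^k V_i\otimes E_i ,
\end{equation}
with $E_1,\dots,E_k$ stable and pairwise non-isomorphic.
The \emph{Ext-quiver} $Q$ has vertices $1,\dots,k$, and
$\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$. We put $\vec m=(\dim V_i)_i$.
The statement we prove is \cite[Theorems~1.1 and~3.2]{Tod}.

\begin{thm}\label{intro:thm}\emph{(Theorem~\ref{thm:main})}
There is a convergent relation $I$ of $Q$, independent of $\vec m$, with the
following property. Over an analytic open neighborhood $U$ of $p$, the
morphism $p_M$ is isomorphic to the morphism
\[
p_Q\colon \mM_{(Q,I)}(\vec m)|_V\to M_{(Q,I)}(\vec m)|_V
\]
from the stack of representations of $(Q,I)$ to its coarse moduli space,
taken over an analytic open neighborhood $V$ of the origin.
\end{thm}

As in \cite{Tod}, the relation is indexed by bases of the spaces
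$\Ext^2(E_i,E_j)^\vee$, and it is dual to the products of a minimal
$A_\infty$-model (Proposition~\ref{prop:Ainf}).

The proof has two steps. We resolve $E$ by sums of line bundles and keep
the last terms $\pP^{-3}\to\pP^{-2}\to\pP^{-1}\to\pP^0$, with differential $d$.
Let $Z$ be the scheme of differentials $d+\alpha$ on the same bundles,
subject to a linear gauge condition $h\alpha=0$. First, since maps from free
modules can be lifted, taking the cokernel gives a morphism
$[Z/\Aut(E)]\to\mM_\omega(v)$ which is defined and \'etale near $0$.
Second, the inverse of the quadratic map $\alpha\mapsto\alpha+h(\alpha^2)$
identifies $Z$ with the representations of $(Q,I)$ near $0$.
Both the cokernel map and the quadratic map are algebraic. Hence Luna's
fundamental lemma makes both identifications local on the quotient spaces.

No result of \cite{Tod} is used. Apart from textbook facts on coherent
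sheaves and reductive groups, we quote the GIT construction of
$M_\omega(v)$ and Luna's lemma. Both are inputs of \cite{Tod} as well, the
latter through the slice theorem. Neither says anything about the form of
the local equations.

A supplementary argument, which uses differential forms but no elliptic
theory, gives the corollary of \cite{Tod} for Calabi--Yau 3-folds.

\begin{cor}\emph{(Corollary~\ref{cor:CY})}
If $X$ is a Calabi--Yau 3-fold, then $Q$ has a convergent super-potential $W$
such that $p_M^{-1}(U)\cong[\{d(\tr W)=0\}/\Aut(E)]$.
\end{cor}

Several of the ingredients are well known. Deforming a module by lifting its
resolution is classical \cite{Art}, and the finite dimensional form of
Kuranishi's elimination is due to Nijenhuis--Richardson~\cite{NR}.
Behrend--Ciocan-Fontanine--Hwang--Rose~\cite{BCHR} showed that graded modules
give a finite dimensional dg Lie algebra for moduli of sheaves. They use
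Hochschild cochains and an open embedding theorem, which we do not need.
Lehn--Sorger~\cite[Appendix]{LS} obtained a formal equivariant Kuranishi map
by resolving each stable summand separately, by injectives; see also
\cite{BMM}. Local quivers with relations for modules over an algebra are
studied in \cite{BGV}. Formal versions of Theorem~\ref{intro:thm} appear in
\cite{Tod2}. In the 2-Calabi--Yau case, where formality makes the relations
quadratic, there are analytic and \'etale versions due to
Arbarello--Sacc\`a~\cite{AS} and Davison~\cite{Dav}, and the latter also uses
Luna's lemma. Our contribution is to observe that a truncated free resolution
gives a chart which is at once algebraic, equivariant and defined by path
algebra equations, and that this suffices for the general theorem.

\subsection{Plan of the paper}
Section~\ref{sec:quiver} contains the definitions and the invariant theory we
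need, and Section~\ref{sec:moduli} the precise statement.
The chart $Z$ is built in Section~\ref{sec:deform}.
The proof of Theorem~\ref{intro:thm} ends in Section~\ref{sec:local}.
Section~\ref{sec:compl}, on which that proof does not depend, treats
$A_\infty$-structures and Calabi--Yau 3-folds.

\section{Quivers and affine quotients}\label{sec:quiver}
In this section we set up the objects in Theorem~\ref{intro:thm}.
Schemes are of finite type over $\CC$. Neither schemes nor analytic spaces
are assumed to be reduced.

\subsection{Convergent relations}
Let $Q$ be a finite quiver, and let $V_i$ be a vector space of dimension $m_i$
for each vertex $i$. The group $G=\prod_i\GL(V_i)$ acts by conjugation on
\[
\Rep_Q(\vec m)=\bigoplus_{e\colon i\to j}\Hom(V_i,V_j),
\]
with affine quotient $\pi_Q\colon\Rep_Q(\vec m)\to M_Q(\vec m)$.
For a representation $u=(u_e)$ and a path $w=e_1\cdots e_n$ of length $|w|=n$,
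put $u_w=u_{e_n}\circ\dots\circ u_{e_1}$. We fix a norm on $\Rep_Q(\vec m)$.
The next lemma is a standard use of vectors of minimal length
(cf.~\cite{KN,Nee}).

\begin{lem}\label{lem:ball}
For any open ball $B\subset\Rep_Q(\vec m)$ centered at $0$, there is an analytic
open neighborhood $0\in V\subset M_Q(\vec m)$ with
$\pi_Q^{-1}(V)\subset G\cdot B$.
\end{lem}
\begin{proof}
Take homogeneous generators $\varphi_a$ of the ring of invariants, of degrees
$d_a>0$, and set $\nu=\max_a|\varphi_a|^{1/d_a}$ (or $\nu=0$ if there are none).
Consider the closed cone
\[
\Sigma=\{u : \|u\|\le\|gu\|\text{ for all }g\in G\}.
\]
If $\nu(u)=0$ then $0\in\overline{Gu}$, so $\nu>0$ on $\Sigma\setminus\{0\}$.
By homogeneity and the compactness of the unit sphere, there is $c>0$ with
$\|u\|\le c\,\nu(u)$ on $\Sigma$. For arbitrary $u$, a point of least norm in
$\overline{Gu}$ lies in $\Sigma$, so $\inf_g\|gu\|\le c\,\nu(u)$.
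We take $V=\{c\,\nu<\varepsilon\}$, where $\varepsilon$ is the radius of $B$.
\end{proof}

A formal sum of paths $f=\sum_w a_w w$ is \emph{convergent} if there is $C>0$
with $|a_w|\le C^{|w|}$ whenever $|w|\ge1$. The sums $\sum_w a_wu_w$, taken over
the paths with given endpoints, then converge normally on a ball $B$.
By equivariance they converge on $G\cdot B$, and so on $\pi_Q^{-1}(V)$ for
small $V$ by Lemma~\ref{lem:ball}. The same applies to coefficients in a
Banach space.

A \emph{convergent relation} $I$ is a finite family of convergent sums.
For small $V$, the matrix entries of its members define a $G$-invariant
closed analytic subspace $R_I\subset\pi_Q^{-1}(V)$. One sets
\[
\mM_{(Q,I)}(\vec m)|_V=[R_I/G],\qquad M_{(Q,I)}(\vec m)|_V=R_I\git G .
\]
Here, as in \cite{Tod}, the analytic Hilbert quotient $R_I\git G$ is the
subspace of $V$ defined by the kernel of $\oO_V\to\pi_{Q*}\oO_{R_I}$, and
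$p_Q$ is the morphism induced by $\pi_Q$. For our relation this kernel will
be computed by Lemma~\ref{lem:ideal}, which shows in particular that it is
coherent.

\subsection{Affine quotients}
Let a reductive group $G$ act on an affine scheme $Y=\Spec A$, with quotient
$\pi_Y\colon Y\to Y\git G=\Spec A^G$. Invariants separate disjoint closed
invariant subsets. So an invariant Zariski open neighborhood of a closed orbit
contains one of the form $Y_t=\{t\neq0\}$ with $t\in A^G$.

\begin{thm}\label{thm:luna}
\emph{(Luna's fundamental lemma \cite[Chapter~II]{Lun},
\cite[Proposition~4.13]{AHR})}
Let $f\colon Y\to Y'$ be an equivariant morphism of affine $G$-schemes which is
\'etale at a closed point $y$. Suppose that $y$ and $f(y)$ have closed orbits
and the same stabilizer. Then $\pi_Y(y)$ has a Zariski open neighborhood
$\Omega$ such that $\Omega\to Y'\git G$ is \'etale and
$\pi_Y^{-1}(\Omega)\cong\Omega\times_{Y'\git G}Y'$.
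\end{thm}

\'Etale morphisms are local analytic isomorphisms. Hence every sufficiently
small \emph{analytic} open neighborhood $\Omega$ of $\pi_Y(y)$ maps
isomorphically onto an open subset $\Omega'\subset Y'\git G$, and $f$ restricts
to an equivariant isomorphism
$\pi_Y^{-1}(\Omega)\cong\pi_{Y'}^{-1}(\Omega')$.

\begin{lem}\label{lem:ideal}
Let $Z\subset Y$ be a closed invariant subscheme with ideal $J$. Then the kernel
of $\oO_{(Y\git G)^{an}}\to\pi_{Y*}\oO_{Z^{an}}$ is generated by $J^G$, i.e.\ it
is the ideal of $(Z\git G)^{an}$.
\end{lem}
\begin{proof}
The kernel contains $J^G$. Let $f$ be a germ of the kernel at a point with
maximal ideal $\fm\subset A^G$, and choose $f_n\in A^G$ with $f\equiv f_n$
modulo $\fm^n$. Then $f_n$ vanishes on the analytification of
$\Spec A/(J+\fm^nA)$, hence on this scheme. As $G$ is reductive,
$f_n\in(J+\fm^nA)^G=J^G+\fm^n$. So $f$ lies in the ideal generated by
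$J^G+\fm^n$ for every $n$, and Krull's intersection theorem gives the claim.
\end{proof}

\section{Moduli of semistable sheaves}\label{sec:moduli}
In this section we record what we use about $M_\omega(v)$ and state the theorem.

\subsection{The GIT construction}\label{subsec:git}
Let $\oO_X(1)$ be a very ample line bundle whose class is a multiple of
$\omega$. Let $E$ be as in \eqref{poly}, so that $\Aut(E)=G=\prod_i\GL(V_i)$.
For $m\gg0$ put $\bV=H^0(E(m))$ and $\bG=\GL(\bV)$. Let $\Quot^\circ$ be the open
subscheme of the Quot scheme consisting of the quotients
$\bV\otimes\oO_X(-m)\to F$ with $F$ semistable, $\operatorname{ch}(F)=v$ and
$\bV\to H^0(F(m))$ bijective. By \cite[Section~4.3]{HL}, we have
$\mM_\omega(v)=[\Quot^\circ/\bG]$, and $\Quot^\circ\to M_\omega(v)$ is a good
quotient. Moreover the point $z_E\in\Quot^\circ$ given by the evaluation map of
$E$ has closed orbit and stabilizer $G$. Applying $\Hom(-,E)$ to the short
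exact sequence of $z_E$ gives the exact sequence
\begin{equation}\label{tangent}
0\to\End(E)\to\End(\bV)\to T_{z_E}\Quot^\circ\to\Ext^1(E,E)\to0 .
\end{equation}

\subsection{Statement of the theorem}

\begin{thm}\label{thm:main}
Let $p\in M_\omega(v)$ be represented by \eqref{poly}, and let $Q$ be the
Ext-quiver of $E_\bullet=(E_1,\dots,E_k)$. There exist a convergent relation
$I$ of $Q$, which is constructed from $E_\bullet$ independently of $\vec m$,
analytic open neighborhoods $p\in U\subset M_\omega(v)$ and
$0\in V\subset M_Q(\vec m)$, and a commutative diagram
\[
\begin{CD}
\mM_{(Q,I)}(\vec m)|_V @>{\cong}>> p_M^{-1}(U)\\
@V{p_Q}VV @VV{p_M}V\\
M_{(Q,I)}(\vec m)|_V @>{\cong}>> U
\end{CD}
\]
whose rows are isomorphisms of analytic stacks and of analytic spaces, the
lower one taking $0$ to $p$.
\end{thm}

The theorem will follow from Propositions~\ref{prop:chart}
and~\ref{prop:elim}.

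\section{Deformations of truncated resolutions}\label{sec:deform}
In this section we construct the algebraic chart $Z$.

\subsection{A finite dimensional dg-algebra}
Let $S$ be the homogeneous coordinate ring of $(X,\oO_X(1))$. Choose $r$ such
that $H^{>0}(E_i(n))=0$ for all $i$ and all $n\ge r$, and write
\[
\Gamma_*(F)=\bigoplus_{n\ge r}H^0(F(n)),\qquad N_i=\Gamma_*(E_i).
\]
Take a resolution $\widehat P_i\to N_i$ by finitely generated graded free
$S$-modules, all with generators in degrees $\ge r$. Its sheafification
$\widehat\pP_i$ resolves $E_i$. Fix $l\ge3$; the value $l=3$ will do except in
Subsection~\ref{subsec:CY}. Consider the subcomplex
\[
P_i=(\widehat P_i^{-l}\xrightarrow{d}\cdots\xrightarrow{d}\widehat P_i^{0}).
\]
Homomorphisms of graded modules are always taken to preserve the grading.
The Hom complexes
\[
\fg_{ij}=\Hom^\bullet_S(P_i,P_j),\qquad \delta x=dx-(-1)^{\deg x}xd,
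\]
are therefore finite dimensional.

\begin{lem}\label{lem:ext}
We have $H^n(\fg_{ij})=\Ext^n(E_i,E_j)$ for $n=1,2$.
\end{lem}
\begin{proof}
In degrees $\ge0$ the complex $\fg_{ij}$ equals
$\Hom^\bullet_S(P_i,\widehat P_j)$. Since the terms of $P_i$ are free, the latter
is quasi-isomorphic to $\Hom^\bullet_S(P_i,N_j)$, which equals
$\Hom^\bullet_S(\widehat P_i,N_j)$ in degrees $\le3$. For $a\ge r$ we have
\[
\Hom_S(S(-a),N_j)=\Hom(\oO_X(-a),E_j),\qquad \Ext^{>0}(\oO_X(-a),E_j)=0 .
\]
So $\Hom^\bullet_S(\widehat P_i,N_j)=\Hom^\bullet(\widehat\pP_i,E_j)$ computes
$\Ext^*(E_i,E_j)$.
\end{proof}

Choose decompositions of vector spaces
\begin{equation}\label{split}
\fg_{ij}^n=\delta\fg_{ij}^{n-1}\oplus H_{ij}^n\oplus C_{ij}^n
\end{equation}
in which the first two summands add up to the cocycles. Let $\pr$ be the
projection to $H^n_{ij}$. Let $h$ be the inverse of
$\delta\colon C_{ij}^{n-1}\to\delta\fg_{ij}^{n-1}$ on the first summand, and zero
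on the other two. Then
\begin{equation}\label{homotopy}
1=\delta h+\pr+h\delta,\qquad h\delta h=h ,
\end{equation}
and the three terms of the first identity are the projections of
\eqref{split}.

The multiplicity spaces enter only now. Put $P=\bigoplus_iV_i\otimes P_i$, let
$\pP$ be its sheafification, and consider the dg-algebra
\[
\fg=\End^\bullet_S(P)=\bigoplus_{i,j}\Hom(V_i,V_j)\otimes\fg_{ij}.
\]
The operators $\pr$ and $h$ act on the second factors, so they commute with $G$.
We write $H^n=\pr(\fg^n)$, which is $\Ext^n(E,E)$ for $n=1,2$.
For $\alpha\in\fg^1$ put
$\theta(\alpha)=(d+\alpha)^2=\delta\alpha+\alpha^2$, and define the affine
$G$-scheme
\[
Z=\{\alpha\in\fg^1 : h\alpha=0,\ \theta(\alpha)=0\}.
\]
Its tangent space at $0$ is $\Ker h\cap\Ker\delta=H^1$.

\subsection{The family of sheaves}
On $X\times Z$ we have the equivariant complex $(\pP_Z,d+\alpha)$ and the
equivariant sheaf
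\[
\eE=\Cok(d+\alpha\colon\pP_Z^{-1}\to\pP_Z^0),\qquad \eE|_{X\times\{0\}}=E .
\]
For an $R$-valued point $\alpha$ of $Z$, we denote by $E_\alpha$ the pull-back
of $\eE$ to $X_R$.

\begin{lem}\label{lem:versal}
\emph{(i)} The sheaf $\eE$ is flat over a Zariski neighborhood of $0\in Z$.

\emph{(ii)} Let $R'\to R$ be a surjection of Artin local $\CC$-algebras with
residue field $\CC$, whose kernel $J$ satisfies $\fm_{R'}J=0$.
Let $\alpha\in Z(R)$ be centered at $0$, and let $F$ be an $R'$-flat coherent
sheaf on $X_{R'}$ with an isomorphism $E_\alpha\cong F\otimes_{R'}R$.
Then $\alpha$ lifts to a point $\alpha'\in Z(R')$ for which this isomorphism
lifts to $E_{\alpha'}\cong F$.
\end{lem}
\begin{proof}
(i) The map $\Cok(\pP_Z^{-2}\to\pP_Z^{-1})\to\pP_Z^0$ has $Z$-flat target, and its
restriction to $X\times\{0\}$ is injective. By the local criterion
\cite[Theorem~22.5]{Mat}, these two properties imply that its cokernel $\eE$
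is $Z$-flat along $X\times\{0\}$. The flat locus is open and $X$ is proper, so
(i) follows.

(ii) By the choice of $r$ and cohomology and base change, $\Gamma_*(F)$ is
$R'$-flat and reduces to $\Gamma_*(E_\alpha)$ over $R$ and to $\Gamma_*(E)$ over
$\CC$. The complex
\begin{equation}\label{augmented}
P_R^{-l}\xrightarrow{d+\alpha}\cdots\xrightarrow{d+\alpha}P_R^0\to
\Gamma_*(E_\alpha)\to0
\end{equation}
has $R$-flat terms and is exact modulo $\fm_R$. Filtering by the powers of
$\fm_R$, we see that it is exact.

Since $P^0_{R'}$ is free, the augmentation in \eqref{augmented} lifts to a map
$P^0_{R'}\to\Gamma_*(F)$, which is surjective by Nakayama's lemma.
Its source and target are flat, so its kernel is flat and reduces over $R$ to
the kernel of the augmentation. The latter is a quotient of $P_R^{-1}$, so the
same step can be applied again. After $l$ repetitions we obtain a lift
$\beta\in\fg^1\otimes\fm_{R'}$ of $\alpha$ with $(d+\beta)^2=0$, and an
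isomorphism $H^0(P_{R'},d+\beta)\cong\Gamma_*(F)$. Its sheafification lifts the
given isomorphism.

It remains to impose the gauge condition. As $h\alpha=0$, the element
$c=h\beta$ lies in $\fg^0\otimes J$. Hence
\[
(1+c)(d+\beta)(1+c)^{-1}=d+\alpha',\qquad \alpha'=\beta-\delta h\beta .
\]
We have $h\alpha'=0$ by \eqref{homotopy}, and $1+c$ is the identity over $R$.
So $\alpha'$ is the required lift.
\end{proof}

\subsection{The \'etale chart}

\begin{prop}\label{prop:chart}
There are an invariant function $t$ on $Z$ with $t(0)\ne0$ and a Cartesian
diagram with \'etale rows
\[
\begin{CD}
[Z_t/G] @>{\eE}>> \mM_\omega(v)\\
@VVV @VV{p_M}V\\
Z_t\git G @>>> M_\omega(v),
\end{CD}
\]
in which the lower row takes $0$ to $p$.
\end{prop}
\begin{proof}
Take $m\ge r$ in Subsection~\ref{subsec:git}. Let $Y'\subset\Quot^\circ$ be the
preimage of an affine open neighborhood of $p$; it is affine.
In degree $m$ the augmentation is a surjection $(P^0)_m\to\bV$.
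A $G$-equivariant section of it gives an equivariant map
$\bV\otimes\oO_{X\times Z}(-m)\to\eE$, whose restriction over $0$ is $z_E$.
The locus in $Z$ over which $\eE$ is flat, and this map is a quotient belonging
to $Y'$, is open and invariant. It contains $0$ by Lemma~\ref{lem:versal}~(i),
so it contains some $Z_t\ni0$. We get a $G$-equivariant morphism
$\psi\colon Z_t\to Y'$, and thus a $\bG$-equivariant morphism of affine schemes
\[
f\colon\bG\times^GZ_t\to Y',\qquad [g,\alpha]\mapsto g\cdot\psi(\alpha).
\]

The composite $\bG\times Z_t\to Y'$ is the base change of
$Z_t\to\mM_\omega(v)$ to $Y'$. By Lemma~\ref{lem:versal}~(ii) it satisfies the
infinitesimal lifting criterion for smoothness at $(1,0)$.
So $f$ is smooth at $[1,0]$. By $T_0Z=H^1$ and \eqref{tangent}, the tangent
spaces at $[1,0]$ and at $z_E$ both have dimension
\[
\dim\bG-\dim G+\dim\Ext^1(E,E).
\]
Hence $f$ is \'etale at $[1,0]$. Both points have closed orbit and stabilizer
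$G$, so Theorem~\ref{thm:luna} applies. After shrinking $Z_t$, the quotient of
$f$ by $\bG$ is the asserted diagram.
\end{proof}

\section{Local descriptions by Ext-quivers}\label{sec:local}
In this section we eliminate the variables of $Z$ that lie outside $H^1$, and
deduce Theorem~\ref{thm:main}.

\subsection{The convergent relation}
Choose a basis $\{x_e\}$ of each $H^1_{ij}$, indexed by the arrows
$e\colon i\to j$ of $Q$. Then $u\mapsto\sum_eu_e\otimes x_e$ identifies
$\Rep_Q(\vec m)$ with $H^1$, equivariantly. For a path $w$ from $i$ to $j$ with
$|w|\ge2$, define recursively
\begin{equation}\label{recursion}
y_w=\sum_{w=w'w''}x_{w''}\circ x_{w'}\in\fg^2_{ij},\qquad
x_w=-h(y_w)\in\fg^1_{ij},
\end{equation}
where $w'$ and $w''$ have positive length. Let $I$ be the family
\begin{equation}\label{relation}
f_o=\sum_{w\colon i\to j,\ |w|\ge2}o(\pr y_w)\,w ,
\end{equation}
where $o$ runs through a basis of $(H^2_{ij})^\vee=\Ext^2(E_i,E_j)^\vee$ for each
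pair $i,j$. It does not involve $\vec m$.

\begin{lem}\label{lem:bound}
The norms of $x_w$ and $y_w$ grow at most exponentially in $|w|$.
In particular $I$ is a convergent relation.
\end{lem}
\begin{proof}
Fix norms on the finite dimensional spaces $\fg_{ij}$. Let $C\ge1$ bound the
norms of the $x_e$, of $h$ and of the composition maps. If $|w|=n$, then
\eqref{recursion} expands $x_w$ and $y_w$ as signed sums over the complete
bracketings of $w$, of which there are at most $4^n$. Each term involves $n$
vectors $x_e$, fewer than $n$ compositions and fewer than $n$ operators $h$.
So both norms are at most $(4C^3)^n$.
\end{proof}

Thus, for small $V$, the series
\[
\alpha(u)=\sum_{|w|\ge1}u_w\otimes x_w
\]
defines an equivariant holomorphic map $\pi_Q^{-1}(V)\to\fg^1$.
By \eqref{recursion} we have $\alpha(u)^2=\sum_{|w|\ge2}u_w\otimes y_w$, and so
\begin{equation}\label{inverse}
\alpha(u)+h(\alpha(u)^2)=u,\qquad R_I=\{u : \pr(\alpha(u)^2)=0\}.
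\end{equation}
The second equality is one of analytic subspaces, because the components of
$\pr(\alpha(u)^2)$ are the matrices $f_o(u)$.

\subsection{Elimination of variables}

\begin{prop}\label{prop:elim}
There are arbitrarily small analytic open neighborhoods
$0\in\Omega_Z\subset Z\git G$ and $0\in V\subset M_Q(\vec m)$ such that
$u\mapsto\alpha(u)$ is a $G$-equivariant isomorphism
$R_I\cong\pi_Z^{-1}(\Omega_Z)$, lying over an isomorphism
$R_I\git G\cong\Omega_Z$.
\end{prop}
\begin{proof}
Consider the equivariant polynomial map and the closed subscheme
\[
\Phi\colon\fg^1\to\fg^1,\quad \Phi(\alpha)=\alpha+h(\alpha^2),\qquad
Y=\Phi^{-1}(H^1).
\]
Write $\theta=\theta(\alpha)$. By \eqref{homotopy}, the components of
$\Phi(\alpha)$ in \eqref{split} are $\delta h\alpha$, $\pr\alpha$ and $h\theta$.
So $Y$ is defined by $h\alpha=0$ and $h\theta=0$, and $Z$ is the subscheme
$\{\theta=0\}$ of $Y$. Since $\theta=(d+\alpha)^2$ commutes with $d+\alpha$, we
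have $\delta\theta=-[\alpha,\theta]$. Applying \eqref{homotopy} to $\theta$, we
obtain on $Y$ the identity
\begin{equation}\label{bianchi}
L_\alpha(\theta)=\pr(\alpha^2),\qquad L_\alpha=1+h[\alpha,-]\in\End(\fg^2).
\end{equation}
The function $\det L_\alpha$ is invariant and equals $1$ at $0$.
Where it is nonzero, $Z$ is the subscheme $\{\pr(\alpha^2)=0\}$ of $Y$.

The differential of $\Phi$ at $0$ is the identity, so
$\Phi\colon Y\to H^1=\Rep_Q(\vec m)$ is \'etale at the fixed point $0$.
By Theorem~\ref{thm:luna}, for every small analytic neighborhood
$0\in\Omega\subset Y\git G$ it induces isomorphisms
\[
\Omega\cong V,\qquad \pi_Y^{-1}(\Omega)\cong\pi_Q^{-1}(V).
\]
By \eqref{inverse} and the inverse function theorem, the inverse of the second
one agrees with $\alpha(u)$ on a ball $B$, and hence on $G\cdot B$.
Using Lemma~\ref{lem:ball}, we shrink $\Omega$ and $V$ so that they agree on all
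of $\pi_Q^{-1}(V)$, and so that $\det L_\alpha$ has no zero on $\Omega$.
Put $\Omega_Z=\Omega\cap(Z\git G)$. By \eqref{inverse} and \eqref{bianchi},
$R_I$ corresponds to $Z\cap\pi_Y^{-1}(\Omega)=\pi_Z^{-1}(\Omega_Z)$.
By Lemma~\ref{lem:ideal}, the subspace $R_I\git G\subset V$ then corresponds to
$\Omega_Z\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Proposition~\ref{prop:elim}, take $\Omega_Z\subset Z_t\git G$ so small that
the \'etale map of Proposition~\ref{prop:chart} carries it isomorphically onto
an open neighborhood $U$ of $p$. The two propositions give isomorphisms
\[
[R_I/G]\cong[\pi_Z^{-1}(\Omega_Z)/G]\cong p_M^{-1}(U)
\]
lying over $R_I\git G\cong\Omega_Z\cong U$, and $0$ is sent to $p$.
\end{proof}

\begin{rmk}
The smoothness of $X$ was not used. The theorem holds for any projective scheme,
with a Hilbert polynomial in place of $v$. Note also that $Z$ is itself a
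scheme of quiver representations: the arrows are bases of the spaces
$H^1_{ij}\oplus C^1_{ij}$, and the relations are the components of
$\delta\alpha+\alpha^2$. So Proposition~\ref{prop:chart} is an \'etale local
version of the theorem, for a finitely presented algebra independent of
$\vec m$.
\end{rmk}

\section{$A_\infty$-structures and super-potentials}\label{sec:compl}
In this section we check that the relation \eqref{relation} has two further
properties of the relation in \cite{Tod}.

\subsection{Minimal $A_\infty$-structures}
We use the sign convention in which the Maurer--Cartan equation reads
$\sum_nm_n(x,\dots,x)=0$.

\begin{prop}\label{prop:Ainf}
The dg-category with morphism complexes $\mathbf{R}\!\Hom(E_i,E_j)$ has a minimal
$A_\infty$-model such that $m_n(x_{e_n},\dots,x_{e_1})=\pr y_w$ for every path
$w=e_1\cdots e_n$ with $n\ge2$. Thus $f_o=\sum_nm_n^\vee(o)$.
\end{prop}
\begin{proof}
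The complexes $\widehat\fg_{ij}=\Hom^\bullet_S(\widehat P_i,\widehat P_j)$ form a
model of this dg-category. Indeed, take injective resolutions
$E_j\to\mathcal J_j$. By the proof of Lemma~\ref{lem:ext}, both
$\widehat\fg_{ij}$ and $\Hom^\bullet(\mathcal J_i,\mathcal J_j)$ map
quasi-isomorphically to the bimodule
$\Hom^\bullet(\widehat\pP_i,\mathcal J_j)$.

In degrees $\ge0$, restriction to $P_i$ is a surjection
$\rho\colon\widehat\fg_{ij}\to\fg_{ij}$ compatible with $\delta$ and with
composition. For $n=1,2$ it is bijective on $H^n$, hence surjective on
$n$-cocycles. In these degrees, lift $H^n_{ij}$ to a space of cocycles, and
choose a complement to the cocycles inside $\rho^{-1}(C^n_{ij})$. Split the other
degrees arbitrarily. For the resulting decomposition \eqref{split} of
$\widehat\fg_{ij}$, the map $\rho$ commutes with $h$ and $\pr$ on
$\widehat\fg^2_{ij}$. On inputs of degree one, the homotopy transfer formula
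\cite{Mer} for $m_n$ is the recursion \eqref{recursion} performed in
$\widehat\fg$, followed by $\pr$. Applying $\rho$ gives the claim.
\end{proof}

\subsection{Calabi--Yau 3-folds}\label{subsec:CY}
A \emph{convergent super-potential} is given by a convergent sum
$W=\sum_wc_ww$ of closed paths. It defines the invariant function
$\tr W(u)=\sum_wc_w\tr u_w$, whose partial derivatives are the entries of the
cyclic derivatives of $W$. As in Joyce--Song~\cite[Sections~8 and~9]{JS}, we
obtain $W$ from the holomorphic Chern--Simons functional of a syzygy bundle.
For an approach through analytic cyclic $A_\infty$-structures, see \cite{vG}.

\begin{cor}\label{cor:CY}
Suppose that $\dim X=3$ and that $X$ has a nowhere vanishing holomorphic
$3$-form $\mathrm{vol}$. Take $l=5$. Then there is a convergent super-potential
$W$, independent of $\vec m$, such that $R_I=\{d(\tr W)=0\}$ as analytic
subspaces of $\pi_Q^{-1}(V)$, for small $V$.
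\end{cor}
\begin{proof}
\emph{Step 1: a family of $\db$-operators.}
Third syzygies are locally free on $X$. So the maps in the exact sequence
\[
0\to K\xrightarrow{\iota}\pP^{-5}\xrightarrow{d}\pP^{-4}\xrightarrow{d}\pP^{-3},
\]
which defines the vector bundle $K$, have constant rank. Choosing $C^\infty$
splittings for each $E_i$, we get $G$-equivariant bundle maps
$q\colon\pP^{-5}\to K$ and
$\pP^{-3}\xrightarrow{s}\pP^{-4}\xrightarrow{s}\pP^{-5}$ with $q\iota=1$, $qs=0$,
$s^2=0$ and
\[
\iota q+sd=1\ \text{ on }\pP^{-5},\qquad ds+sd=1\ \text{ on }\pP^{-4}.
\]
For $u$ in a small ball put $\alpha=\alpha(u)$, $D=d+\alpha$ and $\theta=D^2$.
Let $\tau=(1+s\alpha)^{-1}$, acting on $\pP^{-5}$ and on $\pP^{-4}$.
Then $q\tau=q$ and $s\tau=s$, and $\tau^{-1}$ equals $\iota q+sD$ on $\pP^{-5}$
and $ds+sD$ on $\pP^{-4}$. It follows in turn that
\[
\tau\iota q=1-\tau sD,\qquad sD\tau\iota=0,\qquad
D\tau\iota=\tau s\theta\tau\iota .
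\]
On $K$ consider the operator $q\circ\db\circ\tau\iota=\db+a$, where
$a=q(\db\tau)\iota$. Since $D$ is holomorphic, the identities above show that
its square is $-q\circ\db\circ\tau s\circ\db\circ\tau s\theta\tau\iota$.
As $q\tau s=0$ and $(\tau s)^2=0$, this means
\begin{equation}\label{curvature}
\db a+a\wedge a=-q\,\db(\tau s)\wedge\db(\tau s)\,\theta\tau\iota .
\end{equation}

\emph{Step 2: the super-potential.}
Expanding the geometric series gives $\tau=1+\sum_wu_w\otimes\tau_w$, where
$\tau_w$ is the sum of the terms $(-sx_{w_n})\cdots(-sx_{w_1})$ over the
$2^{|w|-1}$ factorizations $w=w_1\cdots w_n$. By Lemma~\ref{lem:bound}, the
$C^2$-norm of $\tau_w$ grows at most exponentially in $|w|$. Hence
\[
\int_X\tr\Bigl(\tfrac12a\wedge\db a+\tfrac13a\wedge a\wedge a\Bigr)
\wedge\mathrm{vol}=\tr W(u)
\]
for a convergent super-potential $W$ which does not depend on $\vec m$.
By Stokes' theorem, the derivative of this function in a direction $\xi\in H^1$
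is
\[
\int_X\tr\bigl(\partial_\xi a\wedge(\db a+a\wedge a)\bigr)\wedge\mathrm{vol}.
\]
We substitute \eqref{curvature}, and $\theta=L_\alpha^{-1}\pr(\alpha^2)$ from
\eqref{bianchi}. This gives
\[
d(\tr W)(u)=\Lambda(u)\bigl(\pr(\alpha(u)^2)\bigr)
\]
for a holomorphic family of linear maps $\Lambda(u)\colon H^2\to(H^1)^\vee$, with
\begin{equation}\label{pairing}
\Lambda(0)(\eta)(\xi)=\int_X\tr\bigl(q(\db s)\xi\iota\wedge
q(\db s\wedge\db s)\eta\iota\bigr)\wedge\mathrm{vol}.
\end{equation}
If $\Lambda(0)$ is invertible, then $R_I$ and $\{d(\tr W)=0\}$ coincide on a
ball, and the corollary follows from $G$-invariance and Lemma~\ref{lem:ball}.

\emph{Step 3: $\Lambda(0)$ is invertible.}
Since $\Ext^6(E,K)=0$, we have $\pP\cong E\oplus K[5]$ in the derived category.
There are no morphisms of degree $1$ or $2$ between the two summands.
So the chain maps $\xi$ and $\eta$ decompose as $\xi_E\oplus\xi_K$ and
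$\eta_E\oplus\eta_K$, where $\xi_E$ and $\eta_E$ are their classes under
Lemma~\ref{lem:ext}.

We compute $\xi_K$ and $\eta_K$ in the Dolbeault double complex of
$\mathcal{H}om(K,\pP)$. Since $\xi\iota=d(s\xi\iota)$, the cocycle $\xi\iota$ is
cohomologous to $\pm(\db s)\xi\iota$, which has values in $K$. The same step,
applied twice, shows that $\eta\iota$ is cohomologous to the $K$-valued form
$\pm(\db s\wedge\db s)\eta\iota$. So \eqref{pairing} equals
$\pm\int_X\tr(\xi_K\eta_K)\wedge\mathrm{vol}$.

Finally, $\xi\eta$ is a chain map of nonzero degree on a bounded complex of vector
bundles. It has no diagonal component, so its trace in $H^3(\oO_X)$ vanishes.
Therefore $\tr(\xi_K\eta_K)=\pm\tr(\xi_E\eta_E)$. Up to sign, \eqref{pairing} is
thus the Serre duality pairing of $\Ext^1(E,E)$ with $\Ext^2(E,E)$, which is
perfect.
\end{proof}

\end{document}
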